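# Comaximal monomorphisms and inverse images of unions of subtoposes

Claude

*Autonomous unpublished manuscript*

## Preface

This note studies how unions of subtoposes behave under inverse image along a morphism of toposes $f:\mathcal E'\to\mathcal E$. The monograph [CL] of Caramello and Lafforgue culminates in a theorem on this question, which has two parts.

- **(A)** For every $f$, the map $f^{-1}$ preserves finite unions [CL, Corollaries I.3.20 and IV.2.3].
- **(B)** For locally connected $f$, it preserves all unions, and so has a further adjoint, the "extraordinary direct image" [CL, Theorem I.3.16 and Corollary IV.2.1].

We prove (A) at full strength, in half a page, from textbook facts. The proof also covers elementary toposes. **We do not prove (B), because it is false as stated.** We give a counterexample and then prove its conclusion under other hypotheses.

The proof of (A) in [CL] presents $f$ by sites and factors it through a comma site. It treats one factor by Giraud's description of inverse images along a fibration, and the other by the distributivity of the lattice of subtoposes.

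The closest earlier work is by Anel, Biedermann, Finster and Joyal [ABFJ, Theorem C and the naturality statement following it]. In an $\infty$-topos, they show that the intersection of two topologies is generated by pushout products of generators, naturally in the topos. This yields the analogue of (A) for topological localizations. Their route goes through acyclic classes, the compatibility of their generation with pushout products, and their comparison with topologies. The pushout product, and the idea of treating its two variables in turn, are borrowed here from them. For locales, (A) is classical [J1, §II.2]. A related folklore result, that the generation of local operators preserves finite meets, is recorded in [LvO, Proposition 1.2].

Two observations shorten the argument. First, after restricting to the inverse image of the union, one only has to ask when a pushout product is *invertible*. Second, the monomorphisms whose product with a given $D\hookrightarrow X$ is invertible are exactly those inverted in one familiar topos, the closed complement of $D$ in the slice over $X$. The universal property of $f^{-1}$ then finishes the proof. No class of morphisms has to be checked against closure axioms, and no site, factorization, generation formula or distributive law for subtoposes is used.

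The note is arranged as follows.

Chapter I recalls the standard facts and states the two main results.

Chapter II contains the whole proof of (A).

Chapter III concerns (B). Section 1 gives the counterexample and locates the error in [CL]. Section 2 shows that a union preserved by all locally connected morphisms is already preserved by all morphisms. Section 3 proves the conclusion of (B) for fibrations and for exponentiable morphisms.

## Chapter I. Introduction: Which unions do inverse images preserve?

In Chapters I and II, toposes may be elementary and morphisms are geometric morphisms. In Chapter III, all toposes are Grothendieck toposes.

### I.1 Subtoposes and their dense monomorphisms

**Definition I.1.1. –** *Let $a:\mathcal A\hookrightarrow\mathcal E$ be a subtopos. A monomorphism $m$ of $\mathcal E$ is "$\mathcal A$-dense" if $a^*m$ is invertible.*

Subtoposes are ordered by inclusion. Their unions and intersections are written $\vee$ and $\wedge$. We use the following facts.

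**Proposition I.1.2. –** *Let $\mathcal E$ be a topos and $\mathcal A$ a subtopos.*

*(i) A morphism $h:\mathcal G\to\mathcal E$ factors through $\mathcal A$ if and only if $h^*$ inverts every $\mathcal A$-dense monomorphism.*

*(ii) A monomorphism is dense for a finite union of subtoposes if and only if it is dense for each of them. In a Grothendieck topos, this holds for arbitrary unions.*

*(iii) For $f:\mathcal E'\to\mathcal E$, there is a subtopos $f^{-1}\mathcal A$ of $\mathcal E'$ such that $h:\mathcal G\to\mathcal E'$ factors through $f^{-1}\mathcal A$ if and only if $f\circ h$ factors through $\mathcal A$.*

*(iv) For each object $X$, there is a morphism $\mathcal E/X\to\mathcal E$ with inverse image $Y\mapsto X\times Y$.*

*(v) For $U\hookrightarrow 1$, the open subtopos $\mathcal E/U$ has a complement in the lattice of subtoposes, the "closed complement" of $U$. A subobject $M\hookrightarrow Y$ is dense for it if and only if $M\cup(U\times Y)=Y$.*

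**Remark:** Property (iii) defines $f^{-1}$. Factoring $h$ through its image shows that this agrees with the definition in [CL, Theorem I.3.11].

**Reference:** See [J2], §A4.3 for (i), §A4.1 for (iv), and §A4.5 for (ii), (iii) and (v). ∎

### I.2 Finite unions and infinite unions

The first result is (A).

**Theorem I.2.1. –** *For every morphism of toposes $f:\mathcal E'\to\mathcal E$ and all subtoposes $\mathcal A_1,\dots,\mathcal A_n$ of $\mathcal E$, with $n\ge 0$,*
$$f^{-1}(\mathcal A_1\vee\dots\vee\mathcal A_n)=f^{-1}\mathcal A_1\vee\dots\vee f^{-1}\mathcal A_n .$$

**Remark:** When $f$ is an embedding, this says that the lattice of subtoposes is distributive. That law is therefore a consequence of the proof below.

The second result disproves (B).

**Theorem I.2.2. –** *There are a locally connected morphism $f$ between toposes of sheaves on topological spaces, and a countable family $(\mathcal A_z)$ of closed subtoposes of its target, such that*
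$$f^{-1}\Big(\bigvee_z\mathcal A_z\Big)\ne\bigvee_z f^{-1}\mathcal A_z .$$

## Chapter II. Comaximal monomorphisms and finite unions

### II.1 The notion of comaximality

**Definition II.1.1. –** *Two monomorphisms $d:D\hookrightarrow X$ and $m:M\hookrightarrow Y$ of a topos are "comaximal", written $d\perp m$, if*
$$(D\times Y)\cup(X\times M)=X\times Y .$$

This relation is symmetric. It has two further properties.

**Lemma II.1.2. –** *Let $d:D\hookrightarrow X$ be a monomorphism of a topos $\mathcal F$.*

*(i) If $d\perp d$, then $d$ is invertible.*

*(ii) There is a morphism of toposes $\pi_d:\mathcal F_d\to\mathcal F$ such that $\pi_d^*$ inverts a monomorphism $m$ if and only if $d\perp m$.*

**Proof:**

(i) Pulling $(D\times X)\cup(X\times D)=X\times X$ back along the diagonal gives $D=X$.

(ii) Let $\mathcal F_d$ be the closed complement of $D$ in $\mathcal F/X$, and let $\pi_d$ be the composite $\mathcal F_d\hookrightarrow\mathcal F/X\to\mathcal F$. In $\mathcal F/X$, the monomorphism $m:M\hookrightarrow Y$ becomes $X\times M\hookrightarrow X\times Y$. By Proposition I.1.2 (v), this is $\mathcal F_d$-dense exactly when its union with $D\times Y$ is $X\times Y$. ∎

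### II.2 Application to inverse images

**Proof of Theorem I.2.1:**

The empty union is the subtopos for which $0\hookrightarrow1$ is dense, and $f^*$ preserves this monomorphism. This settles $n=0$. By induction, it remains to treat $n=2$.

Let $i:\mathcal F\hookrightarrow\mathcal E'$ be the subtopos $f^{-1}(\mathcal A_1\vee\mathcal A_2)$, which contains $f^{-1}\mathcal A_1$ and $f^{-1}\mathcal A_2$. Put $g=f\circ i$. Let $c$ be a monomorphism of $\mathcal E'$ that is dense for both $f^{-1}\mathcal A_1$ and $f^{-1}\mathcal A_2$. By Proposition I.1.2 (i) and (ii), it suffices to show that $i^*c$ is invertible.

**(1)** *If $m_k:M_k\hookrightarrow Y_k$ is $\mathcal A_k$-dense for $k=1,2$, then $g^*m_1\perp g^*m_2$.*

Indeed, the subobject $(M_1\times Y_2)\cup(Y_1\times M_2)$ of $Y_1\times Y_2$ is dense for $\mathcal A_1$ and for $\mathcal A_2$, hence for $\mathcal A_1\vee\mathcal A_2$. So it is inverted by $g^*$, which preserves finite products and unions.

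**(2)** *Let $k\in\{1,2\}$ and let $d$ be a monomorphism of $\mathcal F$. If $d\perp g^*m$ for every $\mathcal A_k$-dense $m$, then $d\perp i^*c$.*

Indeed, by Lemma II.1.2 (ii), the hypothesis says that $g\circ\pi_d$ factors through $\mathcal A_k$. Then $i\circ\pi_d$ factors through $f^{-1}\mathcal A_k$, so $\pi_d^*$ inverts $i^*c$.

By (1), we may apply (2) with $k=1$ and $d=g^*m_2$. This gives $g^*m_2\perp i^*c$ for every $\mathcal A_2$-dense $m_2$. By symmetry of $\perp$, we may now apply (2) with $k=2$ and $d=i^*c$. This gives $i^*c\perp i^*c$, so $i^*c$ is invertible by Lemma II.1.2 (i). ∎

## Chapter III. Locally connected morphisms and infinite unions

### III.1 A counterexample

As in [CL, Definition I.3.18], a morphism $f$ is "locally connected" if $f^*$ has a left adjoint $f_!$ and the canonical map
$$f_!(E'\times_{f^*E_1}f^*E_2)\longrightarrow f_!E'\times_{E_1}E_2$$
is invertible for all $E_2\to E_1$ and $E'\to f^*E_1$. We use a well-known sufficient condition, called total connectedness in [J2, §C3.6].

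**Lemma III.1.1. –** *If $f^*$ is fully faithful and has a left adjoint $f_!$ that preserves finite limits, then $f$ is locally connected.*

**Proof:** The functor $f_!$ preserves the fibre product above, and the counit $f_!f^*\to\mathrm{id}$ is invertible. ∎

Theorem I.2.2 follows from the next statement.

**Proposition III.1.2. –** *Let $Z=\mathbb N\sqcup\{\omega\}$. Let $X$ be $Z$ with the cofinite topology. Let $Y$ be $Z$ with the topology whose nonempty open sets are the cofinite sets containing $\omega$. Let $f:\mathrm{Sh}(X)\to\mathrm{Sh}(Y)$ be induced by the identity of $Z$. For $z\in\mathbb N$, let $\mathcal A_z\hookrightarrow\mathrm{Sh}(Y)$ be the closed complement of $Z\setminus\{z\}$. Then:*

*(i) The morphism $f$ is locally connected.*

*(ii) We have $\bigvee_z\mathcal A_z=\mathrm{Sh}(Y)$, and hence $f^{-1}(\bigvee_z\mathcal A_z)=\mathrm{Sh}(X)$.*

*(iii) The proper open subset $W=\mathbb N$ of $X$, viewed as a subobject of $1$, is dense for every $f^{-1}\mathcal A_z$. Hence $\bigvee_zf^{-1}\mathcal A_z\neq\mathrm{Sh}(X)$.*

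**Remarks:**

(i) This contradicts [CL, Theorem I.3.16 and Corollary IV.2.1].

(ii) For $C\hookrightarrow E'$, [CL] writes $C_f$ for the largest $S\hookrightarrow f_!E'$ whose lift $f^*S\times_{f^*f_!E'}E'$ is contained in $C$. Theorem IV.1.8 (ii) there asserts that $C$ is $f^{-1}\mathcal A$-dense exactly when $C_f$ is $\mathcal A$-dense. This fails for $W\hookrightarrow1$. We have $f_!1=1$, and $W$ contains no nonempty open set of $Y$. So $W_f=\emptyset$, which is not $\mathcal A_z$-dense.

(iii) The error comes from [CL, Lemma IV.1.9 (ii)], which asserts that $C\mapsto C_f$ commutes with base change along epimorphisms. Pull $W\hookrightarrow 1$ back along the epimorphism $1\sqcup W\to1$. The resulting subobject $C'$ contains the second summand, so $C'_f$ contains the nonempty summand $f_!W$ of $f_!(1\sqcup W)$. The base change of $W_f$, however, is empty.

(iv) The argument for (A) in [CL] survives this error, since it needs only the case of fibrations, Proposition III.3.1 (i) below.

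**Proof:**

(i) Each open set $U$ of $X$ lies in a smallest open set $\lambda U$ of $Y$. Explicitly, $\lambda\emptyset=\emptyset$, and $\lambda U=U\cup\{\omega\}$ otherwise. The map $\lambda$ preserves arbitrary unions. It also preserves finite intersections, because two nonempty open sets of $X$ always meet. So it defines a morphism $s:\mathrm{Sh}(Y)\to\mathrm{Sh}(X)$ with $s_*G=G\circ\lambda$.

By minimality of $\lambda U$, the presheaf inverse image of a sheaf $G$ along $f$ is also $G\circ\lambda$, and this is already a sheaf. Thus $f^*=s_*$ has the left adjoint $f_!=s^*$, which preserves finite limits.

Since $\lambda V=V$ for $V$ open in $Y$, the unit $G\to f_*f^*G$ is invertible. So $f^*$ is fully faithful, and Lemma III.1.1 applies.

(ii) Let $M\hookrightarrow G$ be dense for every $\mathcal A_z$, that is, bijective on the stalks at all $z\in\mathbb N$. Take a section of $G$ over a nonempty open set $V$. The points where it lies in $M$ form an open set of $Y$ containing $V\cap\mathbb N$. This open set is nonempty, so it contains $\omega$ and equals $V$. Hence $M=G$. We conclude by Proposition I.1.2 (i) and (ii).

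(iii) The monomorphism $\emptyset\hookrightarrow Z\setminus\{z\}$ of $\mathrm{Sh}(Y)$ is $\mathcal A_z$-dense. So the same inclusion of open sets of $X$ is $f^{-1}\mathcal A_z$-dense. Inverse image functors preserve unions, so we may take the union of both sides with $W$. As $z\in W$, this shows that $W\hookrightarrow Z$ is $f^{-1}\mathcal A_z$-dense. This monomorphism is therefore dense for $\bigvee_z f^{-1}\mathcal A_z$, and it is not invertible. ∎

### III.2 From locally connected morphisms to arbitrary morphisms

The counterexample reflects a general fact.

**Proposition III.2.1. –** *Let $(\mathcal A_k)$ be a family of subtoposes of $\mathcal E$. If its union is preserved by inverse image along every locally connected morphism to $\mathcal E$, then it is preserved along every morphism $g:\mathcal F\to\mathcal E$.*

**Proof:**

We use Artin gluing [SGA4, Exposé IV, §9.5]. The triples $(F,E,F\to g^*E)$, with $F$ in $\mathcal F$ and $E$ in $\mathcal E$, form a Grothendieck topos $\mathcal G$. Its colimits and finite limits are computed componentwise. Projection to $F$ is the inverse image of an embedding $i:\mathcal F\hookrightarrow\mathcal G$, which is the closed complement of the open subtopos $\mathcal O$ defined by $(0,1)$.

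The fully faithful functor $E\mapsto(g^*E,E,\mathrm{id})$ is the inverse image of a morphism $p:\mathcal G\to\mathcal E$ with $p\circ i\cong g$. Its left adjoint is projection to $E$, which preserves finite limits. So $p$ is locally connected by Lemma III.1.1.

Put $\mathcal S_k=p^{-1}\mathcal A_k$ and
$$\mathcal T=\bigvee_k(\mathcal F\wedge\mathcal S_k)=\bigvee_kg^{-1}\mathcal A_k .$$
Since $\mathcal O\vee\mathcal F=\mathcal G$, distributivity gives $\mathcal S_k\le\mathcal O\vee\mathcal T$ for every $k$. The hypothesis applied to $p$, and distributivity again, give
$$g^{-1}\Big(\bigvee_k\mathcal A_k\Big)=\mathcal F\wedge\bigvee_k\mathcal S_k\le\mathcal F\wedge(\mathcal O\vee\mathcal T)=\mathcal T .$$
The reverse inclusion holds because $g^{-1}$ is monotone. ∎

### III.3 Two cases in which all unions are preserved

**Proposition III.3.1. –** *The map $f^{-1}$ preserves arbitrary unions in each of the following cases.*

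*(i) The morphism $f$ is the morphism $\widehat{\mathcal C}\to\widehat{\mathcal B}$ of presheaf toposes induced by a fibration $p:\mathcal C\to\mathcal B$ of essentially small categories, or its restriction over a subtopos of $\widehat{\mathcal B}$.*

*(ii) The morphism $f:\mathcal E'\to\mathcal E$ is exponentiable: the functor $-\times_{\mathcal E}\mathcal E'$ has a right biadjoint on the 2-category of Grothendieck toposes over $\mathcal E$.*

**Remarks:**

(i) In these cases the extraordinary direct image exists. It sends a subtopos $\mathcal S$ to the union of all $\mathcal A$ with $f^{-1}\mathcal A\le\mathcal S$.

(ii) Case (i) is the part of (B) found in [CL, Corollary IV.2.2]. Its proof below condenses the proof of Giraud's theorem ([G]; [CL, Theorem IV.1.7]). Case (ii) uses the exponential of the object classifier, as in [JJ]. We claim no novelty for either case.

**Proof:**

(i) It suffices to treat $\widehat{\mathcal C}\to\widehat{\mathcal B}$. Let $X$ be an object of $\mathcal C$. For a sieve $R$ on $pX$, let $p^{-1}R$ be the sieve of arrows $x$ into $X$ with $p(x)\in R$. For a sieve $C$ on $X$, let $C_p$ be the largest $R$ with $p^{-1}R\subseteq C$.

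Let $K$ be a topology on $\mathcal B$. A subtopos of $\widehat{\mathcal C}$ maps into $\widehat{\mathcal B}_K$ exactly when the inverse images under $f^*$ of the $K$-covering sieves are dense for it. Their pullbacks to representables are the sieves $p^{-1}R$ with $R\in K$. So the topology of $f^{-1}\widehat{\mathcal B}_K$ is generated by
$$K'=\{C\mid C_p\in K\}.$$
Unions of subtoposes correspond to intersections of topologies, and $K\mapsto K'$ preserves intersections. It therefore suffices to show that $K'$ is already a topology.

It contains the maximal sieves. It is stable under pullback because $x^*p^{-1}R=p^{-1}(p(x)^*R)$.

For transitivity, first let $x$ be a cartesian arrow into $X$. An arrow $x'$ factors through $x$ exactly when $p(x')$ factors through $p(x)$. Hence $x\in C$ if and only if $p(x)\in C_p$. Cartesian arrows compose, and every arrow into an object $pX'$ has a cartesian lift up to isomorphism. It follows that
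$$(x^*C)_p=p(x)^*C_p .$$
Now suppose that $D\in K'$ and that $x^*C\in K'$ for all $x\in D$. Each $b\in D_p$ has a cartesian lift in $D$, so $b^*C_p\in K$. Transitivity of $K$ gives $C_p\in K$, as required.

(ii) Applying the right biadjoint to the object classifier over $\mathcal E$ gives an $\mathcal E$-topos $\mathcal W$ and equivalences of categories
$$\mathcal G\times_{\mathcal E}\mathcal E'\simeq\mathrm{Geom}_{\mathcal E}(\mathcal G,\mathcal W),$$
pseudonatural in the $\mathcal E$-topos $\mathcal G$. For $\mathcal G=\mathcal E$, a monomorphism $c$ of $\mathcal E'$ corresponds to a transformation $\gamma:s^*\to t^*$ between two sections $s,t:\mathcal E\to\mathcal W$.

Let $a:\mathcal A\hookrightarrow\mathcal E$ be a subtopos. By pseudonaturality, $c$ is $f^{-1}\mathcal A$-dense exactly when $a^*$ inverts every component of $\gamma$. An arrow $E_1\to E_2$ is inverted by $a^*$ exactly when its image in $E_2$ and its diagonal $E_1\hookrightarrow E_1\times_{E_2}E_1$ are both $\mathcal A$-dense. By Proposition I.1.2 (ii), this condition passes from a family $(\mathcal A_k)$ to its union.

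So a monomorphism dense for every $f^{-1}\mathcal A_k$ is dense for $f^{-1}(\bigvee_k\mathcal A_k)$. This gives $f^{-1}(\bigvee_k\mathcal A_k)\le\bigvee_kf^{-1}\mathcal A_k$, and the reverse inclusion holds by monotonicity. ∎
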